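# The tail tree theorem by quantile coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segers proved that a Markov tree, conditioned on a large value at its root and rescaled, converges in law to a vector of products of independent increments. We give a short proof under the same hypotheses. If every edge is generated by its conditional quantile function, the convergence holds almost surely and can be checked one coordinate at a time. We also give a direct proof of the second theorem of Segers's paper, the equivalence of one- and multi-component regular variation.

## 1. The theorem and its history

### Statement

Let $V$ be the vertex set of a finite tree with root $u$. Direct all edges away from $u$, and write $[u\rightsquigarrow v]$ for the set of edges on the path from $u$ to $v$.

Let $X=(X_v)_{v\in V}$ be a nonnegative *Markov tree*. This means that $X_A$ and $X_B$ are conditionally independent given $X_S$ whenever $A,B,S$ are disjoint nonempty vertex sets and $S$ separates $A$ from $B$. For each edge $e=(a,b)$, fix a version $K_e(x,\cdot)$ of the law of $X_b$ given $X_a=x$.

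The hypotheses are those of [8, Condition 1]. The arrow $\Rightarrow$ denotes weak convergence.

**(A)** For every edge $e$ there is a probability measure $\mu_e$ on $[0,\infty)$ such that $K_e(x,x\,\cdot)\Rightarrow\mu_e$ as $x\to\infty$. Here $K_e(x,x\,\cdot)$ is the law of $X_b/x$ given $X_a=x$.

**(B)** If $e=(a,b)$ and $\mu_{e'}(\{0\})>0$ for some $e'\in[u\rightsquigarrow a]$, then

$$
\lim_{\delta\downarrow0}\ \limsup_{t\to\infty}\ \sup_{0\le x\le\delta t}K_e\bigl(x,(\eta t,\infty)\bigr)=0
\qquad\text{for all }\eta>0. \tag{1}
$$

A limit statement about the law of $X$ given $X_u=t$ requires a choice of version. As in the proof in [8], we use the one built from the kernels. List the vertices with parents before children. Let $P_t$ be the law obtained by setting $x_u=t$ and drawing each $x_b$ in turn from $K_{(a,b)}(x_a,\cdot)$, where $a$ is the parent of $b$. Since $a$ separates $b$ from all other earlier vertices, the Markov property shows that $P_t$ is a version of $\mathcal L(X\mid X_u=t)$.

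**Theorem 1.** *Assume (A) and (B). Let $(M_e)$ be independent with laws $(\mu_e)$, and put*

$$
\Theta_u=1,\qquad \Theta_v=\prod_{e\in[u\rightsquigarrow v]}M_e\quad(v\ne u).
$$

*Then*

$$
\mathcal L(X/X_u\mid X_u=t)\Rightarrow\mathcal L(\Theta),\qquad t\to\infty. \tag{2}
$$

*Moreover, the $M_e$ and vectors $X^t\sim P_t$, $t>0$, can be constructed on one probability space so that $X^t/t\to\Theta$ almost surely.*

Statement (2) is the main theorem of Segers [8, Theorem 1].

### Previous results and proofs

For Markov chains, the limit goes back to Smith [9] and Perfekt [5], and a condition of the form (1) appears in [5].

The proof for trees in [8] is an induction on joint laws, adding one leaf at a time. It fixes a Lipschitz test function and truncates the parent of the leaf at $\delta t$. Above this level it applies the extended continuous mapping theorem twice. Below it, it distinguishes two cases and, in the harder one, estimates three error terms before letting $\delta\downarrow0$.

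The shortest related proofs that I know concern chains $X_n=\psi(X_{n-1},U_n)$ with i.i.d. noise. They are due to Segers [7, §2] and Janssen and Segers [4, §2]. They assume that $\psi(x,s)/x$ converges as $x\to\infty$. If the limit can vanish, they also assume

$$
\sup_{0\le x\le t}\psi(x,s)=O(t)\quad\text{for almost every noise value }s. \tag{3}
$$

They derive a pointwise one-step limit and feed it into an induction on joint laws, again using the extended continuous mapping theorem.

Resnick and Zeber [6, §2.3] showed that (A) always yields an update function $\psi$ for which $\psi(x,s)/x$ converges. They use Skorokhod's theorem and mention the probability integral transform as an alternative. They also showed that (3) implies (1), and gave a sequential form of (1) [6, Proposition 4.1]. However, a given update function need not satisfy (3) when its kernel satisfies (1).

Later papers treat block graphs [1], decomposable graphs [2] and structural causal models [3]. The last assumes pointwise convergence of the update functions and excludes zero increments.

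### What is new

Update functions and the treatment of positive limits below are taken from [4, 6, 7]. The new observation is that *for the quantile update function, the distributional condition (1) directly gives a pointwise bound*. This settles the zero limits, which cause most of the work in [8].

The whole argument can then be run on a single outcome. It needs no induction on joint laws, no test-function estimates, no truncation and no extended continuous mapping theorem. It also gives the almost sure assertion in Theorem 1.

Section 2 is the complete proof. Sections 3 and 4 are supplements and are not used in it. Section 3 explains why the choice of quantiles matters, and Section 4 proves [8, Theorem 2].

## 2. Proof of Theorem 1

### Two textbook facts

For a probability measure $\mu$ with distribution function $F$, and $0<s<1$, let $q(\mu,s)=\inf\{y:F(y)\ge s\}$.

**(Q1)** $q(\mu,s)\le y$ if and only if $s\le F(y)$.

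This follows from right-continuity of $F$. It shows that $q(\mu,U)\sim\mu$ when $U$ is uniform on $(0,1)$. It also shows that $(x,s)\mapsto q(K(x,\cdot),s)$ is measurable for every kernel $K$.

**(Q2)** If $\mu_x\Rightarrow\mu$ as $x\to\infty$, then $q(\mu_x,s)\to q(\mu,s)$ at every continuity point $s$ of the monotone function $q(\mu,\cdot)$, hence for all but countably many $s$.

This is [10, Lemma 21.2]. To check it, take $y<q(\mu,s)<z$, where $y$ and $z$ are not atoms of $\mu$. By (Q1) and continuity at $s$, we have $F(y)<s<F(z)$. These inequalities persist for $\mu_x$ when $x$ is large, and then $y<q(\mu_x,s)\le z$.

### The proof

Attach independent uniform variables $U_e\in(0,1)$ to the edges. Define

$$
g_e(x)=q\bigl(K_e(x,\cdot),U_e\bigr),\qquad M_e=q(\mu_e,U_e),
$$

and, moving away from the root,

$$
X^t_u=t,\qquad X^t_b=g_e(X^t_a)\quad\text{for }e=(a,b).
$$

By (Q1), the $M_e$ are independent with laws $\mu_e$. Likewise $X^t\sim P_t$, because $U_e$ is independent of the coordinates listed before $b$.

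The ratio $g_e(x)/x$ is the $U_e$-quantile of $K_e(x,x\,\cdot)$. By (A) and (Q2), almost surely,

$$
g_e(x)/x\to M_e\quad(x\to\infty)\qquad\text{for every edge }e. \tag{4}
$$

Also, almost surely, $M_e>0$ for every edge with $\mu_e(\{0\})=0$. **Fix an outcome with these two properties.**

We show that $X^t_v/t\to\Theta_v$ by induction on the distance from the root. This is trivial for $v=u$. Let $e=(a,b)$ and suppose that $X^t_a/t\to\Theta_a$.

*Case $\Theta_a>0$.* Then $X^t_a\to\infty$, and (4) gives

$$
\frac{X^t_b}{t}=\frac{X^t_a}{t}\cdot\frac{g_e(X^t_a)}{X^t_a}\longrightarrow\Theta_aM_e=\Theta_b .
$$

*Case $\Theta_a=0$.* Then $M_{e'}=0$ for some $e'\in[u\rightsquigarrow a]$. Hence $\mu_{e'}(\{0\})>0$, and (1) holds for $e$. Let $\eta>0$. For every $\delta>0$ we eventually have $X^t_a\le\delta t$, so (1) gives

$$
K_e\bigl(X^t_a,[0,\eta t]\bigr)\longrightarrow1 .
$$

The left side therefore eventually exceeds the fixed number $U_e<1$. By (Q1), $X^t_b\le\eta t$ for all large $t$. As $\eta$ was arbitrary, $X^t_b/t\to0=\Theta_b$.

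Thus $X^t/t\to\Theta$ almost surely, which implies (2). ∎

**Remarks.**

1. Suppose $\mathbb P(X_u>t)>0$ for all $t$. Then $\mathcal L(X/X_u\mid X_u>t)$ is a mixture of the laws of $X^s/s$ over $s>t$, so it has the same limit. This is [8, Corollary 1].
2. The argument applies unchanged to kernels on a countable rooted tree, and gives almost sure convergence of all coordinates.
3. The argument uses the order of the real line. I make no claim about the vector-valued transitions in [1, 2, 4].

## 3. Why quantiles matter

An arbitrary update function satisfying (4) would not suffice; compare [6, §4]. Consider the kernel that sends every state to $0$. It satisfies (A) and (1). One update function for it is

$$
\psi(x,s)=\begin{cases}x^{-2},&0<x<1\text{ and }1/x-s\in\mathbb Z,\\ 0,&\text{otherwise.}\end{cases}
$$

Indeed, $\psi(x,U)=0$ almost surely for each $x$, and $\psi(x,s)/x\to0$ as $x\to\infty$. But if the parent has value $1/t$, then $\psi(1/t,s)/t=t$ whenever $t-s$ is a positive integer. Pointwise convergence then fails for every $s\in(0,1)$.

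For quantiles, conditions (1) and (3) coincide.

**Proposition 2.** *Let $K$ be a kernel satisfying (A) with limit $\mu$, and let $Q(x,s)=q(K(x,\cdot),s)$. The following are equivalent:*

- *(i) $K$ satisfies (1).*
- *(ii) For every $R<\infty$, the family $\{K(x,\cdot):0\le x\le R\}$ is tight.*
- *(iii) For every $s\in(0,1)$, $\sup_{0\le x\le t}Q(x,s)=O(t)$ as $t\to\infty$.*

*Proof.* (i) implies (ii). Given $R$ and $\gamma>0$, apply (1) with $\eta=1$. It provides $\delta>0$ and $t\ge R/\delta$ such that $K(x,(t,\infty))<\gamma$ for all $x\le\delta t$, hence for all $x\le R$.

(ii) implies (iii). Choose a non-atom $C$ of $\mu$ with $\mu([0,C])>s$. By (A) and (Q1), $Q(x,s)\le Cx$ for all $x$ beyond some $R$. By tightness and (Q1), $Q(\cdot,s)$ is bounded on $[0,R]$.

(iii) implies (i). Fix $s$, and choose $C>0$ with $\sup_{x\le t}Q(x,s)\le Ct$ for large $t$. For $0<\delta\le\eta/C$ and large $t$, (Q1) gives $K(x,(\eta t,\infty))\le1-s$ for all $x\le\delta t$. Let $s\uparrow1$. ∎

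In particular, under (A), hypothesis (B) is automatic when each map $x\mapsto K_e(x,\cdot)$ is weakly continuous on $[0,\infty)$ or stochastically increasing.

## 4. One- versus multi-component regular variation

The second theorem of [8] links the limits for different roots, and holds for general random vectors. Its main step, from (d) to (e) below, is proved there with a relative compactness criterion and a partition of unity that depends on the test function. A single scale-invariant partition lets us write down the limit measure directly. The remaining steps are routine and close to those in [8].

Let $\mathbb S=[0,\infty)^d$. For nonempty $J\subset\{1,\dots,d\}$, put $|x|_J=\max_{j\in J}x_j$ and $\mathbb S_J=\{x:|x|_J>0\}$. We use two classes:

- $\mathcal C_J$ consists of the bounded continuous functions on $\mathbb S$ that vanish on $\{|x|_J\le\varepsilon\}$ for some $\varepsilon>0$.
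- $\mathcal M_J$ consists of the Borel measures on $\mathbb S_J$ that are finite on $\{|x|_J\ge\varepsilon\}$ for every $\varepsilon>0$.

Convergence in $\mathcal M_J$ means convergence of the integrals of all $f\in\mathcal C_J$. We abbreviate the subscript $\{i\}$ to $i$.

**Theorem 3** ([8, Theorem 2]). *Let $X$ be a random vector in $\mathbb S$ and let $I\subset\{1,\dots,d\}$ be nonempty. Let $\beta$ be regularly varying with index $\alpha>0$, and suppose that $\beta(t)\mathbb P(X_i>t)\to c_i\in(0,\infty)$ for $i\in I$. Put $m_t=\beta(t)\mathbb P(X/t\in\cdot)$, and let $Z$ satisfy $\mathbb P(Z>z)=z^{-\alpha}$ for $z\ge1$. The following are equivalent, with all limits taken as $t\to\infty$.*

- *(a) For each $i\in I$, $\mathcal L(X/X_i\mid X_i>t)\Rightarrow\mathcal L(\Theta^{(i)})$ for some random vector $\Theta^{(i)}$.*
- *(b) For each $i\in I$, $\mathcal L(X_i/t,X/X_i\mid X_i>t)\Rightarrow\mathcal L(Z)\otimes\mathcal L(\Theta^{(i)})$ for some $\Theta^{(i)}$.*
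- *(c) For each $i\in I$, $\mathcal L(X/t\mid X_i>t)\Rightarrow\mathcal L(Y^{(i)})$ for some random vector $Y^{(i)}$.*
- *(d) For each $i\in I$, $m_t$ converges in $\mathcal M_i$ to some $\nu_i$.*
- *(e) $m_t$ converges in $\mathcal M_I$ to some $\nu$.*

*In that case, for $i\in I$, the vector $Y^{(i)}$ has the law of $Z\Theta^{(i)}$ with independent factors, $\nu_i$ is the restriction of $\nu$ to $\mathbb S_i$, and*

$$
\mathbb P(Y^{(i)}\in\cdot)=c_i^{-1}\,\nu(\cdot\cap\{x_i>1\}), \tag{5}
$$

$$
\nu_i(f)=c_i\,\mathbb E\int_0^\infty f(z\Theta^{(i)})\,\alpha z^{-\alpha-1}\,dz\qquad\text{for Borel }f\ge0. \tag{6}
$$

*Proof.* Regular variation gives $m_t\{x_i>z\}\to c_iz^{-\alpha}$ for all $z>0$ and $i\in I$.

**(a) implies (b).** Let $z\ge1$, and let $A$ be a continuity set for the law of $\Theta^{(i)}$. Then

$$
\mathbb P\Bigl(X_i>zt,\ \tfrac X{X_i}\in A\Bigm|X_i>t\Bigr)
=\frac{\mathbb P(X_i>zt)}{\mathbb P(X_i>t)}\,\mathbb P\Bigl(\tfrac X{X_i}\in A\Bigm|X_i>zt\Bigr)
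\to z^{-\alpha}\,\mathbb P(\Theta^{(i)}\in A).
$$

Taking lower orthants for $A$ gives convergence of the joint distribution functions.

**(b) implies (d).** Define $\nu_i$ by (6). Since $\Theta^{(i)}_i=1$ almost surely, $\nu_i\{x_i\ge\varepsilon\}=c_i\varepsilon^{-\alpha}$, so $\nu_i\in\mathcal M_i$. If $f\in\mathcal C_i$ vanishes on $\{x_i\le\varepsilon\}$, then (b) at level $\varepsilon t$ gives

$$
m_t(f)=m_t\{x_i>\varepsilon\}\;\mathbb E\Bigl[f\Bigl(\varepsilon\,\tfrac{X_i}{\varepsilon t}\,\tfrac X{X_i}\Bigr)\Bigm|X_i>\varepsilon t\Bigr]
\to c_i\varepsilon^{-\alpha}\,\mathbb Ef(\varepsilon Z\Theta^{(i)})=\nu_i(f),
$$

where $Z$ is independent of $\Theta^{(i)}$.

**(d) implies (e).** On $\mathbb S_I$, define

$$
w_i(x)=\frac{(2x_i-|x|_I)_+}{\sum_{j\in I}(2x_j-|x|_I)_+},\qquad \nu(dx)=\sum_{i\in I}w_i(x)\,\nu_i(dx).
$$

The denominator is at least $|x|_I>0$. Thus the $w_i$ are continuous and sum to one, and $w_i(x)=0$ unless $x_i>|x|_I/2$. It follows that

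$$
\nu\{|x|_I\ge\varepsilon\}\le\sum_{i\in I}\nu_i\{x_i\ge\varepsilon/2\}<\infty .
$$

It also follows that $w_if$, extended by zero, lies in $\mathcal C_i$ whenever $f\in\mathcal C_I$. Therefore

$$
m_t(f)=\sum_{i\in I}m_t(w_if)\to\sum_{i\in I}\nu_i(w_if)=\nu(f).
$$

**(e) implies (c).** Let $f:\mathbb S\to[0,1]$ be continuous, and put $\phi_\delta(x)=\min\{1,(x_i-1)_+/\delta\}$. Then $f\phi_\delta\in\mathcal C_I$, and

$$
0\le m_t(f\mathbf 1_{\{x_i>1\}})-m_t(f\phi_\delta)\le m_t\{1<x_i\le1+\delta\}\to c_i\bigl(1-(1+\delta)^{-\alpha}\bigr).
$$

Letting $t\to\infty$ and then $\delta\downarrow0$ gives $m_t(f\mathbf 1_{\{x_i>1\}})\to\nu(f\mathbf 1_{\{x_i>1\}})$. For $f=1$ this limit equals $c_i$. Dividing gives (c) and (5).

**(c) implies (a).** Apply the map $x\mapsto x/x_i$, which is continuous on the closed set $\{x_i\ge1\}$.

Finally, applying $(z,\theta)\mapsto z\theta$ to (b) identifies the law of $Y^{(i)}$. Since $\mathcal C_i\subset\mathcal C_I$, any limit $\nu_i$ in (d) satisfies $\nu_i(f)=\nu(f)$ for all $f\in\mathcal C_i$. This class contains all compactly supported continuous functions on $\mathbb S_i$, so $\nu_i$ is the restriction of $\nu$. In particular, $\nu_i$ is unique and is given by (6). ∎
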